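\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\aut{\operatorname{Aut}}
\def\im{\operatorname{Im}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\D{\mathbb D}\def\T{\mathbb T}\def\PP{\mathbb P}
\def\Se{\mathfrak S}\def\g{\mathfrak g}\def\s{\mathfrak s}
\def\n{\mathfrak n}\def\fa{\mathfrak a}
\title[Serre problem]{Serre problem for Stein surfaces with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all Stein surfaces with a circle action which occur as fibers of non-Stein bundles over Stein manifolds. In particular, the Serre problem is solved for all pseudoconvex Hartogs, circular and quasi-circular domains in $\C^2$, bounded or not.
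\end{abstract}
\maketitle

\section{Statement of results}

We write $X\in\Se$ if $X$ is a Stein manifold and every holomorphic fiber bundle with fiber $X$ and a Stein base is Stein. Serre asked whether this holds for every Stein manifold $X$. It does in dimension one \cite{Mok}, but it fails for $\C^2$ \cite{Sko,Dem} and for a bounded Reinhardt domain in $\C^2$ \cite{Coe}.

The pseudoconvex Reinhardt domains in $\C^2$ lying outside $\Se$ were determined by Pflug and Zwonek \cite{PZ} in the hyperbolic case and by Kosi\'nski \cite{Kos} in the non-hyperbolic case. For bounded Reinhardt domains of higher dimension see \cite{OZ,Zaf}. These classifications use a torus of maximal dimension and the explicit knowledge of automorphisms that comes with it.

We extend the two-dimensional classification from the torus to a single circle, and from domains in $\C^2$ to arbitrary Stein surfaces. Nothing is assumed about hyperbolicity, the boundary or the topology. Two holomorphic $\C_*$-actions are called \emph{independent} if their generating vector fields are linearly independent at some point.

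\begin{theorem}\label{main}
Let $X$ be a Stein surface on which the circle acts non-trivially by biholomorphisms. Then $X\notin\Se$ if and only if
\begin{enumerate}[(i)]
\item $X$ carries two independent $\C_*$-actions, or
\item $X$ is biholomorphic to a Reinhardt domain in $\C_*^2$ which is invariant under a monomial map $z\mapsto z^A$ with $A\in SL_2(\Z)$, $\operatorname{Tr}A>2$.
\end{enumerate}
\end{theorem}

Condition (i) can be read off from the given action. We say that an effective $\C_*$-action on $X$ is of \emph{type III} if its generic orbits are closed. The quotient $Y$ is then an open Riemann surface. Over each $a\in Y$ there is exactly one orbit along which $\lambda x$ leaves all compact sets as $\lambda\to\infty$. Let $m_+(a)$ be the order of its isotropy group, and define $m_-(a)$ likewise using $\lambda\to0$. By $\chi$ we denote the Euler characteristic.

\begin{theorem}\label{explicit}
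For a Stein surface $X$ with an effective circle action the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ carries two independent $\C_*$-actions;
\item $X$ is the fiber of a non-Stein bundle over every Stein manifold of positive dimension;
\item $X$ is the fiber of a non-Stein bundle over some simply connected Stein manifold;
\item the given action extends to $\C_*$, and either $X$ is biholomorphic to $\C^2$ or $\C\times\C_*$, or the action is of type III, $Y$ is $\C$ or $\C_*$, and for at least one choice of the sign
\begin{equation}\label{num}
\sum_{a\in Y}\Big(1-\frac1{m_\pm(a)}\Big)\le\chi(Y).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{dom}
Let $D\subset\C^2$ be a pseudoconvex domain invariant under $(z,w)\mapsto(e^{ik\theta}z,e^{il\theta}w)$, $\theta\in\R$, where $(k,l)\in\Z^2\setminus\{0\}$. Then $D\notin\Se$ if and only if $D$ is biholomorphic to $\C^2$, to $\C\times\C_*$, to a domain as in Theorem~\ref{main}(ii), or to
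$$\Omega_m=\{(z,w)\in\C^2:\ zw^m\ne1\},\qquad m\ge1.$$
\end{corollary}

\begin{remark}
The domains $\Omega_m$ are not biholomorphic to Reinhardt domains, since $\chi(\Omega_m)=b_1(\Omega_m)=1$. In contrast to them, $\{z^2w^3\neq1\}$ belongs to $\Se$. So does every pseudoconvex balanced domain other than $\C^2$. No smooth surface $\{xy=p(t)\}\subset\C^3$, with $p$ entire, belongs to $\Se$.
\end{remark}

The new counterexamples come from a result valid in every dimension. A holomorphic vector field is called \emph{complete} if its flow exists for all complex times.

\begin{theorem}\label{neg}
Let $V_1,V_2$ be complete vector fields on a Stein manifold $X$. Assume that there are $f_1,f_2\in\mathcal O(X)$ with $V_1f_1=V_2f_2=0$, $V_1f_2\not\equiv0$ and $V_2f_1\not\equiv0$. Then $X$ is the fiber of a non-Stein bundle over every Stein manifold of positive dimension.
\end{theorem}

For surfaces with an effective action of a two-dimensional torus we use the theorems of \cite{PZ} and \cite{Kos}; we do not reprove them.

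\section{Preliminaries}

Manifolds are connected, $\D$ is the unit disc, $\T=\partial\D$, and psh means plurisubharmonic. We normalize $dd^c\log|t|^2=\delta_0$. A function has \emph{weight} $k$ if $f(\lambda x)=\lambda^kf(x)$. We put $G=\aut(X)$.

We shall use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}[(a)]
\item {\rm\cite{Mok}} Open Riemann surfaces belong to $\Se$.
\item {\rm\cite{Siu}} Bounded pseudoconvex domains in $\C^n$ with $b_1=0$ belong to $\Se$.
\item {\rm\cite{DG}} Let $E\to E'$ be locally biholomorphic, with $E'$ Stein. If each point of $E'$ has a neighborhood with Stein preimage, then $E$ is Stein.
\item {\rm\cite{BBD,PZ,Kos}} A Stein surface with an effective $\T^2$-action is biholomorphic to a Reinhardt domain. A pseudoconvex Reinhardt domain in $\C^2$ is outside $\Se$ if and only if it contains $\C_*^2$ or is as in Theorem~\ref{main}(ii).
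\item {\rm\cite{Shi1,Shi2,Kos1}} Let $D\subset\C_*^2$ be a pseudoconvex Reinhardt domain whose logarithmic image contains no line, or is a half-plane or a strip of irrational slope. Then the components of every automorphism of $D$ are constant multiples of monomials.
\end{enumerate}
\end{theorem}

Let $E\to B$ be a bundle with Stein base and Stein fiber $X$. Its transition maps are holomorphic families $g_b\in G$. Applying (a) twice, respectively (c), we see that $E$ is Stein in each of the following situations:
\begin{enumerate}
\item[(A)] $X\to R$ is a holomorphic bundle whose base and fiber are open Riemann surfaces, and the $g_b$ descend to $R$;
\item[(B)] a locally biholomorphic map $X\to X'$ intertwines the $g_b$ with the transition maps of a Stein bundle over $B$ with fiber $X'$.
\end{enumerate}

We also need a version of Stehl\'e's criterion in several stages. The patching by maxima is due to Stehl\'e \cite{Ste}; a relative form of it appears in \cite{Kos}.

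\begin{lemma}\label{crit}
Let $f:X\to R$ be a holomorphic map onto a point or an open Riemann surface, such that the $g_b$ descend to $R$. Let $u_1,\dots,u_r\ge0$ be continuous psh functions on $X$ with $(f,u_1,\dots,u_r)$ proper. Assume that each $u_k\circ g_b-u_k$ is bounded above, locally uniformly in $b$, on every set on which $(f,u_1,\dots,u_{k-1})$ stays in a compact set. Then $E$ is Stein.
\end{lemma}

\begin{proof}
Let $E$ be trivialized over the sets $B_\alpha$. We construct inductively a continuous psh function $U\ge0$ on $E$ with the following property: each sublevel set lies over a compact subset of $B$, and on its part over a compact subset of $B_\alpha$ the map $(f,u_1,\dots,u_{k-1})$ stays in a compact set. For $k=1$ pull back an exhaustion of the associated bundle with fiber $R$, which is Stein.

Suppose $U$ is given, and let $u^\alpha$ be $u_k$ in the trivialization over $B_\alpha$. For $j\ge0$ choose finitely many $\theta_\alpha\in C_0^\infty(B_\alpha,[0,1])$ with $\max\theta_\alpha=1$ on the projection of $\{U\le j+2\}$. On $\{U<j+2\}$ put
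$$w_j=\max_{\alpha:\ \theta_\alpha>0}(u^\alpha+C\theta_\alpha)+C'\rho,$$
where $\rho\ge0$ is smooth and strictly psh on $B$. The differences $u^\alpha-u^\beta$ occurring here are bounded. So for large $C$ the terms with $\theta_\alpha<1/2$ never attain the maximum, and then $w_j$ is continuous and psh for large $C'$. Moreover $w_j-w_{j+1}$ is bounded.

Put $\ell_0(x)=x$ and $\ell_{j+1}(x)=\ell_j(x)+C_j(x-j-\frac12)$, where $C_j>2\sup|w_j-w_{j+1}|$. Define
$$U'=\max\{w_j+\ell_j(U),\ w_{j+1}+\ell_{j+1}(U)\}\quad\text{on }\{j\le U\le j+1\}.$$
The first term is the larger one near $U=j$, and the second near $U=j+1$. Hence $U'$ is continuous and psh. Since $U'\ge w_j+U$ on the set above, this completes the inductive step.

After $r$ steps $U$ is an exhaustion. One more step, with any smooth strictly psh $u_{r+1}\ge0$, gives a continuous strictly psh exhaustion. So $E$ is Stein \cite{Nar}.
\end{proof}

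\medskip
Now let $\T$ act effectively on a Stein surface $X$, with generator $iH$. By Heinzner's theorem \cite{Hei}, $X$ is an invariant domain in a Stein $\C_*$-surface $\hat X$ such that $\{r\in\R: e^rx\in X\}$ is a non-empty interval for every $x\in\hat X$. Equivariant holomorphic maps from $X$ to $\C_*$-manifolds extend to $\hat X$. By the slice theorem (\cite{Snow}, see also \cite{Suz}), after possibly inverting the action, there are three types.
\begin{enumerate}[I.]
\item $\hat X=\C^2$ with positive weights. Let $\pi:\C^2\setminus\{0\}\to Y=\PP^1$ be the orbit map.
\item $\hat X=\C\times Y$, where $Y$ is an open Riemann surface and $\C_*$ acts on the first factor. Let $\pi$ be the projection to $Y$.
\item The quotient map $\pi:\hat X\to Y$ onto an open Riemann surface has generic fiber $\C_*$.
\end{enumerate}
In all types each $a\in Y$ has a coordinate disc over which $\pi$ has the form
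\begin{equation}\label{model}
\begin{gathered}
\{(z,w)\in\mathcal C\times\C:|z^pw^q|<1\}\ni(z,w)\mapsto t=z^pw^q,\\
\lambda(z,w)=(\lambda^qz,\lambda^{-p}w).
\end{gathered}
\end{equation}
Here $\mathcal C\in\{\C,\C_*\}$, and $p\ge0$, $q\ge1$ are coprime. We put $m_+(a)=q$. The case $\mathcal C=\C$ occurs in type II, with $p=0$, and over a discrete set in type III, with $p\ge1$. We call the curves $\{z=0\}$ the \emph{axes}.

In type III every point off the axes has a closed curve as its orbit closure, and $z$ has positive weight on this curve. Extending and averaging, we find countably many $f_j\in\mathcal O(\hat X)$ of weights $k_j>0$ whose common zeros are the axes. Put $N_+=\sum\varepsilon_j|f_j|^{1/k_j}$, with $\varepsilon_j>0$ so small that the series converges locally uniformly. Define $N_-$ in the same way for the inverted action, and let
$$\nu=\log\max\{1,N_+,N_-\}.$$
Then $N_\pm(\lambda x)=|\lambda|^{\pm1}N_\pm(x)$. Hence in \eqref{model} $N_+$ is comparable to $|z|^{1/q}$ locally over $Y$, and similarly for $N_-$. It follows that $\nu$ is continuous and psh, and that $(\pi,\nu)$ is proper. Like every continuous invariant function, $N_+N_-$ is bounded over compact subsets of $Y$.

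\begin{proposition}\label{normal}
If some circle is a normal subgroup of $G$, then $X\in\Se$.
\end{proposition}

\begin{proof}
Form $\hat X$ for this circle. The $g_b$ extend to $\hat X$ by $g_b(\lambda x)=\lambda^{\pm1}g_b(x)$. By (B) it suffices to show that the extended bundle is Stein. In type I apply Lemma~\ref{crit} to $\log^+(|z|^{1/k}+|w|^{1/l})$, where $k,l$ are the weights. In type II apply (A).

In type III every $x$ lying over a given compact subset of $Y$ equals $\lambda x'$, where $|\log|\lambda||=\nu(x)$ and $x'$ lies in a fixed compact set. Hence $\nu(g_bx)\le\nu(x)+\nu(g_bx')$, and Lemma~\ref{crit} applies to $(\pi,\nu)$.
\end{proof}

Write $\{r:e^rx\in X\}=(\psi(x),-\varphi(x))$. Then $X=\{\varphi<0,\ \psi<0\}$ and
$$\varphi(\lambda x)=\varphi(x)+\log|\lambda|,\qquad\psi(\lambda x)=\psi(x)-\log|\lambda|.$$
The Hartogs--Laurent domain $\{(x,\lambda):\lambda x\in X\}\simeq X\times\C_*$ is Stein, so each of $\varphi,\psi$ is psh or identically $-\infty$. In types I and II we have $\psi\equiv-\infty$, as $X$ contains all fixed points. Thus, if $X\ne\hat X$, we may and do assume that $\varphi\not\equiv-\infty$. In \eqref{model} we then have
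\begin{equation}\label{phi}
\varphi=\tfrac1q\log|z|+u(t)
\end{equation}
with $u$ subharmonic, and $\mu=dd^cu$ is a well-defined measure on $Y$.

\begin{definition}
A domain $Y'\subset Y$ is \emph{non-hyperbolic} if it is biholomorphic to $\C$ or $\C_*$ and $\sum_{a\in Y'}(1-1/m_+(a))\le\chi(Y')$. A surface $X\neq\hat X$ is \emph{flat} if $\mu$ has finite support and $Y\setminus\operatorname{supp}\mu$ is non-hyperbolic.
\end{definition}

\begin{remark}\label{axes}
In type I, if $Y'$ is non-hyperbolic, an equivariant change of coordinates moves the orbits over $\PP^1\setminus Y'$ into $\{zw=0\}$. Indeed, there are at most two such orbits. For weights $(1,1)$ use a linear map. For weights $(1,l)$, $l>1$, at most one of them has the form $w=cz^l$, and we replace $w$ by $w-cz^l$. If both weights exceed $1$, they already lie in $\{zw=0\}$.
\end{remark}

\begin{lemma}\label{seif}
Let $Y'$ be non-hyperbolic and let $M$ be $\pi^{-1}(Y')$ with the axes removed. Let $\varphi$ be any pluriharmonic function on $M$ with $\varphi(\lambda x)=\varphi(x)+\log|\lambda|$. Then one of the following holds.
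\begin{enumerate}
\item {\rm(Irrational case.)} $M=\C_*^2$, the action is on the first coordinate, and $\varphi(\zeta,t)=\log|\zeta|+\alpha\log|t|$ with $\alpha\notin\mathbb Q$.
\item {\rm(Rational case.)} There is $F\in\mathcal O(M)$ of weight $n\ge1$ with $|F|=e^{n\varphi}$, such that $S=\{F=1\}$ is $\C$ or $\C_*$. The map $(\zeta,s)\mapsto\zeta\cdot s$ given by the action identifies $M$ with $(\C_*\times S)/\Z_n$. In suitable coordinates $\pi:S\to Y'$ is $t=s^n$, or $n=2$, $S=\C_*$ and $t=s+1/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The periods of the conjugate function $\varphi^*$ form a finitely generated group containing $2\pi$. Suppose that it is $2\pi\Z/n$, and put $F=e^{n(\varphi+i\varphi^*)}$. The action makes $F:M\to\C_*$ a bundle. It is surjective on fundamental groups, so $S$ is connected. The map $S\to S/\Z_n=Y'$ has ramification indices $m_+$, whence $\chi(S)\ge0$ by the Riemann--Hurwitz formula. So $S$ is $\C$ or $\C_*$, and $\Z_n$ acts by rotations or by an inversion.

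If $Y'=\C$, then $H_1(M,\mathbb Q)$ is generated by an orbit, so the group of periods is cyclic. If it is not cyclic, then $M$ is a principal $\C_*$-bundle over $Y'=\C_*$. This bundle is trivial, and we are in the irrational case.
\end{proof}

Sections~\ref{snf} and~\ref{sf} show that if $X\ne\hat X$, then $X\in\Se$ or $G$ contains a two-dimensional torus. The case $X=\hat X$ is studied in Section~\ref{sc}. Theorem~\ref{neg} is proved in Section~\ref{sn}, and the remaining statements in Section~\ref{sp}.

\section{Non-flat case}\label{snf}

In this section $X\ne\hat X$ and $X$ is not flat. We first show that $X$ has many integrable pluricanonical forms. The atoms of $\mu$ play a similar role in Jucha's study of Bergman spaces of Hartogs domains \cite{Juc}.

\begin{lemma}\label{vol}
There is a volume form $v$ of finite mass on $X$ whose logarithmic densities are psh, and are smooth and strictly psh near some point $x_0$.
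\end{lemma}

\begin{proof}
We claim that there are an area form $e^h|dt|^2$ of finite mass on $Y$ and a finite set $\Lambda\subset Y$ such that $h$ is smooth and strictly subharmonic on some disc, and for all large $\kappa$
\begin{equation}\label{curv}
dd^ch+\kappa\mu+\sum_{a\in\Lambda}(1-1/m_+(a))\delta_a\ge0.
\end{equation}
If $Y$ has infinite genus, take $|\omega_1|^2+|\omega_2|^2$ for two linearly independent square integrable holomorphic $1$-forms.

Otherwise embed $Y$ in a compact Riemann surface $\bar Y$, and let $Y'$ be $Y$ without the atoms of $\mu$. Consider the measures $\eta=\eta_0+\sum c_a\delta_a$ on $\bar Y$ of the following kind. The measure $\eta_0$ is a multiple of the non-atomic part of $\mu$ restricted to a small closed disc. The sum is finite, $0\le c_a<1$, and $c_a\le1-1/m_+(a)$ for $a\in Y'$.

Some such $\eta$ has mass greater than $\chi(\bar Y)$. If not, then $\mu$ is atomic, $\bar Y\setminus Y'$ is finite, and $\sum_{Y'}(1-1/m_+)\le\chi(Y')$. Also $Y'$ is not compact: in type I we have $\mu\ne0$, since $\varphi$ is not pluriharmonic at the origin. So $Y'$ is $\C$ or $\C_*$ and $X$ is flat, a contradiction.

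Therefore we can solve $dd^ch=\theta-\eta$ on $\bar Y$, with $\theta$ a smooth positive form of mass $\eta(\bar Y)-\chi(\bar Y)$. The atoms of $\eta$ are less than $1$, so $e^h$ is integrable. This proves the claim.

Let $\Omega$ be the $2$-form determined by $\iota_H\Omega=dt$. In \eqref{model} it equals $z^{p-1}w^{q-1}dz\wedge dw$. The volume form $e^{\kappa\varphi+h}|\Omega|^2$ is globally defined, and by \eqref{phi} its logarithmic density is
\begin{multline*}
\kappa u+h+(\kappa/q+2p-2)\log|z|+(2q-2)\log|w|\\
=\Big(\kappa u+h+\big(1-\tfrac1q\big)\log|t|^2\Big)+\frac{\kappa+2p-2q}{q}\log|z|.
\end{multline*}
By \eqref{curv} this is psh for large $\kappa$: use the second expression at the points of $\Lambda$ and the first elsewhere. In type I it extends across the origin.

Fix such a $\kappa$. Choose a disc $\Delta$, away from the special fibers, near whose closure $h$ is smooth and strictly subharmonic, and with $(\kappa+1)\mu(\Delta)<1$. Let $u+\gamma$ be the Poisson modification of $u$ on $\Delta$. Then $\gamma$ is the Green potential of $\mu|_\Delta$, and $e^{(\kappa+1)\gamma}$ is integrable on $\Delta$ by Jensen's inequality. Put $\tilde\varphi=\varphi+\gamma\circ\pi$ and
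$$v=(e^{\kappa\tilde\varphi}+e^{(\kappa+1)\tilde\varphi})e^h|\Omega|^2.$$
Its logarithmic densities are psh. Over $\Delta$, off the axes, they differ from $h+\log(1+e^{\tilde\varphi})$ by a pluriharmonic function, and $\tilde\varphi$ is pluriharmonic. So they are smooth and strictly psh there. Integrating along the orbits over $\{\varphi<0\}$ gives $\int_Xv\le C\int_Ye^{(\kappa+1)\gamma+h}|dt|^2<\infty$.
\end{proof}

\begin{lemma}\label{lie}
$G$ is a Lie group. Its Lie algebra $\g$ consists of the holomorphic vector fields which are complete in real time. Moreover:
\begin{enumerate}[(a)]
\item there are holomorphic $m$-canonical forms $\sigma_j$ such that $K=\sum|\sigma_j|^2\not\equiv0$ is continuous and $G$-invariant;
\item all isotropy groups $G_x$, $x\in X$, are compact;
\item if $V,V'\in\g$ commute and are $\C$-dependent at every point, then they are $\R$-dependent in $\g$. In particular $\g\cap i\g=0$.
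\end{enumerate}
\end{lemma}

\begin{proof}
Apply H\"ormander's estimate with the weight $v^{1-m}$ and a cut-off logarithmic pole at $x_0$. For large $m$ we obtain $m$-canonical forms $\sigma$ with any prescribed $1$-jet at $x_0$ and $\int|\sigma|^2v^{1-m}<\infty$. By H\"older's inequality $\int|\sigma|^{2/m}<\infty$.

Following Narasimhan and Simha \cite{NS}, put $v_0=\sup\{|\sigma|^{2/m}:\int|\sigma|^{2/m}\le1\}$. This volume form is continuous and $G$-invariant. The Hilbert space $\mathcal H$ of holomorphic $m$-canonical forms with $\int|\sigma|^2v_0^{1-m}<\infty$ contains all forms with $\int|\sigma|^{2/m}<\infty$, and $G$ acts on it unitarily. An orthonormal basis gives (a).

The set $X^\circ$ on which $\mathcal H$ generates $1$-jets is the complement of a proper analytic set. On it $dd^c\log K$ is a $G$-invariant K\"ahler metric. By the maximum principle, automorphisms of $X$ which converge on $X^\circ$ together with their inverses converge in $G$. So $G$ is a closed subgroup of the isometry group of $X^\circ$. It is therefore a Lie group acting properly on $X^\circ$.

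(b) The forms vanishing at $x$ to a sufficiently high order make up a proper $G_x$-invariant subspace of $\mathcal H$ of finite codimension. Summing $|\sigma|^2v_0^{1-m}$ over an orthonormal basis of its orthogonal complement gives a finite non-zero $G_x$-invariant measure on $X^\circ$. By properness $G_x$ is compact.

(c) Otherwise $V\neq0$ and $V'=fV$, where $f$ is a meromorphic first integral of $V$ other than a real constant. On the non-empty open set $W=\{V\ne0,\ \im f\ne0\}$ the field $V$ is complete, its flow at time $\tau=a+bf(x)$, $a,b\in\R$, being $g_\tau(x)=\exp(aV+bV')x$. If $\int|\sigma|^{2/m}<\infty$, then $\int_W|g_\tau^*\sigma|^{2/m}$ does not depend on $\tau$. So the entire function $\tau\mapsto(g_\tau^*\sigma)(x)$ is bounded, hence constant. Thus $V$ annihilates all quotients of such forms, and $V=0$, a contradiction.
\end{proof}

\begin{theorem}\label{nonflat}
If $X\ne\hat X$ is not flat, then $X\in\Se$ or $G$ contains a two-dimensional torus.
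\end{theorem}

\begin{proof}
Assume that $G$ contains no two-dimensional torus. By Proposition~\ref{normal} we may assume that it has no non-trivial normal torus. Then $\T$ is not central in the identity component $G^0$, for otherwise it would commute with its conjugates and so be equal to them.

The group $G_x^0$ embeds in $U(2)$ and has rank at most one. It is not $SU(2)$. Otherwise all $SU(2)$-invariant holomorphic functions would be constant, and by \cite{Hei,Snow} $X$ would be an $SU(2)$-invariant, hence $U(2)$-invariant, domain in $\C^2$. Therefore
\begin{equation}\label{dim}
\dim G_x\le1\ \text{ for all }x\in X,\qquad\dim\g\le5.
\end{equation}

Suppose that $\R Z\subset\g$ is a $G$-invariant line. The group generated by $Z$ is not relatively compact, as its closure would be a normal torus. So it is a closed copy of $\R$, and it acts freely by Lemma~\ref{lie}(b). We shall use the following statement twice.

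\smallskip
(\dag) \emph{Let $\R Z$ be such a line and let $f:X\to R\in\{\D,\C\}$ be holomorphic with $Zf=0$. If $G$ descends to $R$ and $G^0$ is transitive on $R$, then $X\in\Se$.}
\smallskip

Indeed, $f$ is a smooth bundle over a simply connected base, so its fibers are connected. The complex time of $Z$ identifies the universal cover of a fiber with $\{a<\im w<b\}$, $-\infty\le a<b\le\infty$. This is not the whole plane, since otherwise $iZ\in\g$ by transitivity. So the deck transformations are real translations, and they are trivial because the flow is free. Solving a Cousin problem on $R$, we get $w\in\mathcal O(X)$ with $Zw=1$. Then $(f,w)$ embeds $X$ in $R\times\C$, and $w\circ g=cw+h(f)$ for $g\in G$. Now (A) and (B) give (\dag).

If $\g$ is solvable, then $\T$ acts non-trivially on the nilradical $\n$ and $iH\notin\n$, so $2\le\dim\n\le4$. Either $\n$ is the three-dimensional Heisenberg algebra, or its center or its derived algebra is abelian of dimension at least two. If $\g$ is not solvable, then either its radical is two-dimensional and abelian, or the three-dimensional Levi factor centralizes the radical and is a $G$-invariant ideal. This leaves three cases.

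\medskip
$(a)$ \emph{There is a $G$-invariant abelian ideal $\fa$ with $\dim\fa\ge2$.}
By Lemma~\ref{lie}(c) two independent elements of $\fa$ form a frame at a generic point. A field commuting with both is a constant linear combination of them. Since $\g\cap i\g=0$, it follows that $\dim\fa=2$ and $\fa$ is its own centralizer in $\g$. As $\operatorname{ad}(iH)$ is semisimple and non-zero, $iH\notin\fa$. So $\fa$ has a basis with $[iH,V_1]=-kV_2$, $[iH,V_2]=kV_1$, $k\neq0$. Write
$$iH=k(z_1V_2-z_2V_1),$$
where $z=(z_1,z_2)$ is meromorphic on $X$ and holomorphic off $A=\{V_1\wedge V_2=0\}$. The bracket relations say that $V_jz_l=\delta_{jl}$.

The psh function $\rho=\log(K|V_1\wedge V_2|^{2m})$ is invariant under $\fa$ and $\T$, and it tends to $-\infty$ at $A$. Off $A$ it is locally a convex and rotation invariant function of $\im z$. Hence, where $\im z\ne0$, it is locally a non-decreasing function of $|\im z|$. Suppose that $z$ has a pole. On a suitable ray in a disc transversal to the polar curve, $|\im z|$ increases as we approach $A$. Along this ray $\rho$ does not decrease, a contradiction.

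So $z$ is holomorphic. The relations $V_jz_l=\delta_{jl}$ show that $z:X\to\C^2$ is locally biholomorphic. The group $G$ preserves $\fa$, so it acts affinely on $z$. Affine bundles over Stein manifolds are Stein, and (B) gives $X\in\Se$.

\medskip
$(b)$ \emph{The nilradical $\n$ is the Heisenberg algebra.}
Its center $\R Z$ is $G$-invariant, so $Z$ has no zeros. Let $\mathfrak m\subset\n_\C$ be the $G$-invariant space of fields everywhere proportional to $Z$. On a local leaf space of $Z$ the algebra $\n_\C$ induces commuting fields in one variable, so $\dim\mathfrak m\ge2$. As $\mathfrak m$ is abelian, it has a basis $Z,fZ$ with $f\in\mathcal O(X)$ non-constant and $Zf=0$. Thus $G$ acts affinely on $f$.

For $W\in\n$ the function $Wf$ is constant, since $[W,fZ]\in\C Z$. By Lemma~\ref{lie}(c) it vanishes only for $W\in\R Z$. So $\n$ induces all translations of $\C$, and (\dag) applies.

\medskip
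$(c)$ \emph{There is a $G$-invariant ideal $\s$ isomorphic to $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$.}
By \eqref{dim} the fields of $\s$ have no common zero. So the subalgebra $\mathfrak i_x\subset\s_\C$ of fields vanishing at $x$ has dimension one or two. If it is always two, put $\Phi(x)=[\mathfrak i_x,\mathfrak i_x]$. Otherwise let $\Phi$ be the meromorphic map $x\mapsto\mathfrak i_x$; its indeterminacy set is discrete and $\s$-invariant, hence empty. In both cases $\Phi:X\to\PP(\s_\C)$ is holomorphic and $G$-equivariant, and $\Phi(x)\subset\mathfrak i_x$.

Let $Q\subset\PP(\s_\C)$ be the conic of nilpotent lines. For $\mathfrak{su}(2)$ it has no real points. For $\mathfrak{su}(1,1)$ the real points divide it into two discs, and $\Phi$ omits the real points of $Q$ by Lemma~\ref{lie}(b). For a non-real $\ell\in Q$ let $k_\ell$ be the element of $\s$ with $[k_\ell,e]=ie$ for $e\in\ell$.

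Assume first that $\Phi(X)\subset Q$, and put $Z(x)=k_{\Phi(x)}(x)$. Any solution in $\s_\C$ of $[k,e]=ie$ differs from $k_\ell$ by an element of $\ell$, and locally a solution can be chosen holomorphically in $\ell$. Hence $Z$ is holomorphic. It is $G$-invariant, tangent to the fibers of $\Phi$, and complete in real time. If $Z\equiv0$, the orbits of $\s$ are complex curves. For $\mathfrak{su}(2)$ we would thus get either compact curves or a central circle, so $\s=\mathfrak{su}(1,1)$ and $\Phi(X)$ is a disc. If $Z\not\equiv0$, apply (\dag). If $Z\equiv0$, the orbits form a holomorphic foliation and each of them covers the disc. Then $\Phi$ is a trivial holomorphic bundle, and (A) applies.

Assume next that $A=\Phi^{-1}(Q)$ is empty. Then $\Phi$ is a locally biholomorphic map to $\PP(\s_\C)\setminus Q$, on which $\s_\C$ is transitive. This surface embeds equivariantly as a closed submanifold of $\operatorname{Sym}^2\s_\C$ by $[e]\mapsto e^2/\langle e,e\rangle$, where $\langle\,,\rangle$ is the Killing form. So the associated bundles are Stein, and (B) applies.

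It remains to consider the case when $A$ is a curve. It is $\s$-invariant, hence smooth, and $\Phi:A\to Q$ is locally biholomorphic by equivariance. There are no compact curves in $X$, so $\s=\mathfrak{su}(1,1)$. For $x\in A$ the field $k_{\Phi(x)}$ vanishes at $x$, so it generates the circle $G_x^0$.

Identify $\PP(\s_\C)$ with the space of unordered pairs of points of $\PP^1$, in such a way that $\s$ preserves $\D$ and $\Phi(x)=\{0,0\}$. Let $p_1,p_2$ be the sum and the product of the pair $\Phi$. These meromorphic functions are holomorphic near $x$ and have an isolated common zero there. They have non-zero weights of the same sign for $G_x^0$. By \eqref{model} this is impossible in types II and III.

Thus, with respect to this circle, $X$ is a quasi-balanced domain in $\C^2$ with center $x$. The $p_j$ are weighted homogeneous polynomials, and $(p_1,p_2):\C^2\to\C^2$ is proper. No pair in $\Phi(X)$ contains $\infty$, so by $\s$-invariance all these pairs lie in $\overline\D$. Hence $p_1,p_2$ are bounded on $X$. So $X$ is bounded and contractible, and Theorem~\ref{known}(b) applies.
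\end{proof}

\section{Flat case}\label{sf}

Here $G$ may be infinite-dimensional.

\begin{theorem}\label{flat}
If $X$ is flat, then $X\in\Se$ or $G$ contains a two-dimensional torus.
\end{theorem}

\begin{proof}
Let $Y'=Y\setminus\operatorname{supp}\mu$ and $P=\{\varphi=-\infty\}$. By \eqref{phi}, $e^\varphi$ is continuous, $P$ is empty or a curve, and Lemma~\ref{seif} applies to $M=\hat X\setminus P$. If $\psi\not\equiv-\infty$, then $\varphi+\psi$ descends to a negative subharmonic function on $Y'$, so it is a constant $c$. Therefore either $X=\{\varphi<0\}$, or $P=\emptyset$ and $X=\{c<\varphi<0\}$.

\medskip
\emph{Irrational case.} Every finite level set of $\varphi$ contains a dense entire curve. For $g\in G$ the negative psh function $\varphi\circ g$ is thus constant on these level sets. The constant is finite, because $P$ is at most a curve. Hence $G$ preserves $X\setminus P$, and it acts there by monomial maps by Theorem~\ref{known}(e). All conjugates of $\T$ then commute with $\T$. So either $G$ contains a two-dimensional torus, or Proposition~\ref{normal} applies.

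\medskip
\emph{Rational case.} Extend $F$ by zero to $P$. Then $R=F(X)$ is a disc, a punctured disc or an annulus, and $F$ is a holomorphic bundle with fiber $S$ over $R\setminus\{0\}$. Bounded holomorphic functions on $S$ are constant, so $G$ descends to $R$. If $P=\emptyset$, or if $G$ moves $0\in R$, then $F$ is a bundle over all of $R$, and (A) applies. So assume that $P\ne\emptyset$, $X=\{|F|<1\}$, and $G$ preserves $|F|$.

In type I Remark~\ref{axes} gives $\varphi=\alpha\log|z|+\beta\log|w|+\text{const}$. In type II we have $Y\in\{\C,\C_*\}$ and $\varphi=\log|ze^{h(t)}|+\alpha\log|t|$ with $h\in\mathcal O(Y)$. In both cases $X$ is a Reinhardt domain in suitable coordinates.

In type III either $Y=Y'$, or we may take $Y=\C$, $Y'=S=\C_*$, $t=s^n$. Let $P_0$ be the union of the axes over $Y'$. It consists of the connected components of $P$ isomorphic to $\C$, so it is $G$-invariant. Let $\Sigma=S\cap\pi^{-1}(\pi(P_0))$.

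Suppose that the coordinates can be chosen so that $t=s^n$ and $P\subset\pi^{-1}(0)$. In the model \eqref{model} at $0$, the functions $t$ and $F$ equal $z^pw^q$ and $z^kw^l$ up to invariant units, where $qk-pl=n\ne0$. Multiplying $z,w$ by invariant units, we make both of them monomials. The rotations of $s$, which fix $F$, then become linear in $(z,w)$. So they extend to $X$, and $G$ contains a two-dimensional torus.

In the remaining case
\begin{equation}\label{sigma}
S=\C_*\text{ and }\Sigma\ne\emptyset,\qquad\text{or}\qquad S=\C\text{ and }\#\Sigma\ge2.
\end{equation}
We verify the hypotheses of Lemma~\ref{crit} for $(F,u_1,\nu)$, where $u_1=\log^+|t|$ if $Y=\C$, and $u_1=|\log|t||$ if $Y=\C_*$. This map is proper. Let $g_b$ be a holomorphic family of automorphisms over a connected base. After composing with an element of $\T$ we have $F\circ g_b=F$, so
$$g_b(\zeta\cdot s)=\zeta\cdot A_{b,\zeta}(s),\qquad A_{b,\zeta}\in\aut(S),\quad0<|\zeta|<1.$$
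All estimates below are locally uniform in $b$.

If $s\in\Sigma$, then $\zeta\cdot s$ tends to a point $o\in P_0$ as $\zeta\to0$. Hence $\pi(A_{b,\zeta}(s))\to\pi(g_b(o))\in Y'$, and $A_{b,\zeta}(s)$ stays in a compact subset of $S$. The same holds for the inverse family. Automorphisms of $S$ have the form $cs^{\pm1}$ or $cs+d$. By \eqref{sigma} it follows that $A_{b,\zeta}$ extends holomorphically to $\zeta=0$ with values in $\aut(S)$. If $Y\ne Y'$, then $A_{b,\zeta}(s)=c(b,\zeta)s$, because $t\circ g_b$ is holomorphic along $\pi^{-1}(0)$. From the formulas for $t$ we conclude that $u_1\circ g_b-u_1$ is bounded on $\{|F|\le r\}$ for each $r<1$.

Now consider $L=\{|F|\le r,\ u_1\le c\}$. On $L\setminus P$ the quotient $N_+\circ g_b/N_+$ equals $N_+(A_{b,\zeta}(s))/N_+(s)$, and it lies between two positive constants. If $Y=Y'$, this follows by compactness. Otherwise use in addition that, by \eqref{phi}, $N_+|_S$ is comparable to a power of $|s|$ near $s=0$.

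To estimate $N_-$, put $g_{b,\lambda}(x)=\lambda^{-1}g_b(\lambda x)\in X$ for $0<|\lambda|<1$. Since $g_{b,\lambda}(\zeta\cdot s)=\zeta\cdot A_{b,\lambda\zeta}(s)$, this map extends holomorphically to $\lambda=0$, $x\notin P$. The remaining set has codimension two and $X$ is Stein, so the map extends to all $(\lambda,x)\in\D\times X$.

The invariant functions $N_-^n|F|$ and $N_+N_-$ are bounded on $\{u_1\le c\}\subset\hat X$. So for large $C_0$ the set $L_0=\{u_1\le c,\ N_-=C_0\}$ is a compact subset of $X$. If $x\in L$ and $N_-(x)\ge2C_0$, write $x=\lambda x'$ with $\lambda=C_0/N_-(x)$ and $x'\in L_0$. Then
$$N_-(g_bx)=\lambda^{-1}N_-(g_{b,\lambda}x')\le CN_-(x).$$
On the rest of $L$ the function $N_-\circ g_b$ is bounded. Where $N_+\le1$ this follows by compactness. Where $N_+\ge1$ it holds because $N_+\circ g_b$ is bounded below and $(N_+N_-)\circ g_b$ is bounded. Thus $\nu\circ g_b-\nu$ is bounded above on $L$, and $X\in\Se$.
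\end{proof}

\section{The case when $X=\hat X$}\label{sc}

\begin{proposition}\label{one}
If $X=\hat X$ carries no two independent $\C_*$-actions, then $X\in\Se$.
\end{proposition}

\begin{proof}
Type I is excluded. For $g\in G$ the field $g_*H$ is everywhere proportional to $H$, so $g$ descends to $Y$. In type II apply (A). In type III the map $g$ is an isomorphism between generic fibers $\C_*$, so $g_*H=\pm H$ and Proposition~\ref{normal} applies.
\end{proof}

The next result is a holomorphic counterpart of the criterion of Flenner and Zaidenberg \cite{FZ} for an affine $\C_*$-surface to admit an algebraic action of $\C$. See also \cite{KKL} for complete algebraic vector fields.

\begin{proposition}\label{two}
If $X=\hat X$, conditions (a) and (d) of Theorem~\ref{explicit} are equivalent, and they imply the hypothesis of Theorem~\ref{neg}.
\end{proposition}

\begin{proof}
This is clear for $\C^2$ and $\C\times\C_*$, so we exclude these surfaces.

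(d)$\Rightarrow$(a). We may assume that \eqref{num} holds for $m_+$. Let $P$ be the union of the axes, and let $N$ be a common multiple of the numbers $m_+(a)$. Functions of weight $N$ form a line bundle on $Y$ with local generators $z^{N/q}$. This bundle is trivial, so some function $F_0$ of weight $N$ vanishes exactly on $P$. For $\frac1N\log|F_0|$ we are in the rational case of Lemma~\ref{seif}, with $M=X\setminus P$.

Put $\Theta(\zeta,s)=(\zeta,s+\zeta^k)$ if $S=\C$, and $\Theta(\zeta,s)=(\zeta,se^{\zeta^k})$ if $S=\C_*$. For $k\ge1$ in a suitable residue class modulo $n$ this map commutes with $\Z_n$, so it is an automorphism of $M$. The function $f=t\circ\Theta$ extends holomorphically to $X$, with the value $a$ on the axis over $a$. The field $H'=\Theta^*H$ is complete on $M$, and $H'f=0$. It is meromorphic on $X$, since $H'F=nF$ and $H't$ is locally bounded near $P$.

Choose $h\in\mathcal O(Y)$, $h\not\equiv0$, vanishing to a sufficiently high order at each point of the discrete set $\pi(P)$. Then $V=h(f)H'$ is holomorphic on $X$, zero on $P$ and complete on $M$. So it is complete on $X$. The pairs $(H,t)$ and $(V,f)$ satisfy the hypothesis of Theorem~\ref{neg}. Finally, $Vt\not\equiv0$ tends to $0$ as $\zeta\to0$, so it is not a function of $t$. Hence some time map of $V$ does not permute the fibers of $\pi$, and it conjugates the given action to an independent one.

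(a)$\Rightarrow$(d). One of the two actions, with generator $V$, is independent of the given one. It is not of type I, so $V$ has a non-constant first integral $f\in\mathcal O(X)$. The map $\pi$ is non-constant on some orbit of $V$. Hence $Y$ is $\C$ or $\C_*$, and the given action is of type III. Write $t=\pi$.

Take a generic point $x$. Its orbit is closed and $f$ is unbounded on it. Choose $\lambda_j$ such that the numbers $f(\lambda_jx)$ are distinct and tend to $\infty$, and $Vt(\lambda_jx)\neq0$. Choose $\tau_j$ with $|t(\exp(\tau_jV)(\lambda_jx))|>\exp(|\lambda_j|+|\lambda_j|^{-1})$, and an entire function $h$ with $h(f(\lambda_jx))=\tau_j$. Then $\gamma(\lambda)=\exp(h(f)V)(\lambda x)$ is a proper holomorphic map $\C_*\to X$, and $t\circ\gamma$ is not rational.

Suppose that \eqref{num} fails for both signs. It then fails already for finite partial sums. By uniformization there are complete metrics $\rho_\pm|dt|$ of curvature $-1$ on $Y$, with cone angles $2\pi/m_\pm(a)$ at the finitely many points involved. By the Schwarz lemma $\rho_\pm\le(|t|\log(|t|/r))^{-1}$ for $|t|>r$, if $r$ is large. The density $\rho_0=2(|t|(\log|t|+C))^{-1}$ has curvature $-1/4$. It exceeds $\rho_\pm$ near $\infty$, and for large $C$ it is less than $\rho_\pm$ on $|t|=2r$. Replace $\rho_\pm$ by $\max\{\rho_\pm,\rho_0\}$ on $|t|\ge2r$, and do the same at $0$ if $Y=\C_*$. Now $\rho_+=\rho_-$ outside a compact set $L\subset Y$.

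Let $L'$ be a compact neighborhood of $L$, and choose $C_0$ with $N_+N_-<C_0^2$ over $L'$. Since $\gamma$ is proper, for $\lambda$ near $0$ or $\infty$ with $t(\gamma(\lambda))\in L'$ exactly one of $N_\pm(\gamma(\lambda))$ exceeds $C_0$. At such points pull back $\rho_\pm|dt|$ by $t\circ\gamma$, with the corresponding sign. Elsewhere pull back the common metric.

By \eqref{model}, $t-a$ is locally an $m_\pm(a)$-th power where $N_\pm>0$. So on punctured neighborhoods of $0$ and $\infty$ we obtain a continuous pseudometric of curvature at most $-1/4$ in the sense of Ahlfors. By the Ahlfors--Schwarz lemma it has finite area near the punctures. As $\rho_\pm|dt|$ dominate a multiple of the spherical metric, $t\circ\gamma$ has finite spherical area. Hence it is rational, a contradiction.
\end{proof}

\section{Non-Stein bundles}\label{sn}

We glue by overshears around two punctures, as Demailly \cite{Dem} did for $\C^2$ and Kosi\'nski \cite{Kos} for $\C\times\C_*$; compare also \cite{Ros}. The idea of spreading fiberwise growth along the base goes back to \cite{Sko}. Since $X$ has no global coordinates, we construct the gluing functions by Runge approximation.

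\begin{proof}[Proof of Theorem~\ref{neg}]
Let $\Phi_i^\tau$ be the flow of $V_i$, and put $a_i=(-1)^i$, $B_i=a_i+\D$, $B_0=\C\setminus\{\pm1\}$. Given $h_i\in\mathcal O((\C\setminus\{a_i\})\times\C)$, glue $B_i\times X$ to $B_0\times X$ by
$$(b,x)\mapsto\big(b,\Phi_i^{h_i(b,f_i(x))}(x)\big),\qquad i=1,2.$$
This defines a bundle $E\to\C$. Let $\Gamma_i=\{|b-a_i|=1/2\}$ and let $\Delta_i$ be a closed disc in $\{0<|b-a_i|<1/2\}$. Fix domains $B_0\cap2\D\Supset U_0\Supset U_1\Supset\cdots$, all containing the $\Gamma_i$ and the $\Delta_i$. Subsets of $E$ are written in the chart over $B_0$.

\smallskip
\emph{Claim.} Let $\{i,j\}=\{1,2\}$, $k\ge0$, $R>0$, and let $W\subset X$ be open and non-empty. There are a closed disc $\delta\subset f_i(W)$, an affine function $\ell$, a number $r>0$ and a non-empty open set $W'\Subset\{|f_j|>R\}$ with the following property. Whenever
\begin{equation}\label{runge}
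|h_i(b,t)|<r\ \text{ on }\Gamma_i\times\delta,\qquad|h_i(b,t)-\ell(t)|<r\ \text{ on }\Delta_i\times\delta,
\end{equation}
every $\Psi\in\mathcal O(E|_{2\D})$ with $|\Psi|\le1$ on $U_k\times W$ satisfies $|\Psi|\le1$ on $U_{k+1}\times W'$.
\smallskip

Choose $x\in W$ with $df_i(x)\ne0$ and $V_if_j(x)\ne0$. By Liouville's theorem there is $\tau_0$ with $|f_j(\Phi_i^{\tau_0}x)|>R$. Take coordinates $(\zeta,\eta)$ centered at $x$, with $f_i=f_i(x)+\varepsilon\zeta$, whose closed unit polydisc $\Pi$ lies in $W$. Choose $r$ so that $\Phi_i^\tau(\Pi)\subset W$ for $|\tau|\le2r$. Put $\delta=f_i(\Pi)$, define $\ell$ by $\ell(f_i)=N\zeta$ with $N>r$ large, and consider the automorphism $g(y)=\Phi_i^{\ell(f_i(y))}(y)$.

Let $y\in\Pi$, $t=f_i(y)$ and $b_0\in\Delta_i$. The section
$$b\mapsto\Phi_i^{h_i(b,t)+\ell(t)-h_i(b_0,t)}(y)$$
is constant in the chart over $B_i$. By \eqref{runge} it takes values in $W$ over $\Gamma_i$, and its value at $b_0$ is $g(y)$. By the maximum principle $|\Psi(b,g(y))|\le1$ on $\Delta_i\times\Pi$. The same bound holds for $b\in U_k$ and $|\zeta|\le r/N$, since then $g(y)\in W$.

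Expand $\Psi(b,g(\zeta,\eta))=\sum c_l(b,\eta)\zeta^l$. We have $|c_l|\le1$ over $\Delta_i$ and $|c_l|\le(N/r)^l$ over $U_k$. By the two-constants theorem $|c_l|\le(N/r)^{\theta l}$ over $U_{k+1}$, where $\theta<1$ depends only on $\Delta_i,U_k,U_{k+1}$. Hence $|\Psi(b,g(\zeta,\eta))|\le2$ for $b\in U_{k+1}$ and $|\zeta|<\frac12(r/N)^\theta$. Passing to powers of $\Psi$ replaces $2$ by $1$. For large $N$ this range contains $\zeta=\tau_0/N$, and $g(\tau_0/N,0)\to\Phi_i^{\tau_0}x$ as $N\to\infty$. So we can take for $W'$ a small neighborhood of $g(\tau_0/N,0)$. The Claim is proved.

\smallskip
Start with any $W_0\Subset X$ and apply the Claim for $k=0,1,\dots$, with $i=i(k)$ alternating. We obtain $\delta_k,\ell_k,r_k$ and $W_k$, which do not depend on $h_1,h_2$. We arrange that $W_k\Subset\{|f_{i(k)}|>R_k\}$ for $k\ge1$, where $R_k>k$ and $R_k\D$ contains $\delta_0,\dots,\delta_{k-1}$.

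All the conditions \eqref{runge} can be satisfied simultaneously. Begin with $h_1=h_2=0$, and at step $k$ add to $h_i$, $i=i(k)$, the function
$$c(t)\big(a(b)\ell_k(t)-h_i(b,t)\big).$$
Here $a\in\mathcal O(\C\setminus\{a_i\})$ is close to $0$ on $\Gamma_i$ and to $1$ on $\Delta_i$. The polynomial $c$ is close to $1$ on $\delta_k$ and, for $k\geq1$, as small as we please on $R_k\overline\D$. Both exist by Runge's theorem. If the corrections are small enough, they converge locally uniformly and preserve the earlier strict inequalities.

Now fix $b\in\Delta_1$. The hull of the compact set $\overline U_0\times\overline W_0$ with respect to $\mathcal O(E|_{2\D})$ contains all the sets $\{b\}\times W_k$, and these leave every compact subset of the fiber. A Stein manifold $B$ of positive dimension has a holomorphic function mapping some embedded disc biholomorphically onto $2\D$. The pull-back of $E$ by this function is not holomorphically convex.
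\end{proof}

\section{Proofs of the main theorems}\label{sp}

If $X$ carries two independent $\C_*$-actions, then every negative psh function on $X$ is constant along the orbits of both, hence constant. So $\varphi\equiv\psi\equiv-\infty$, and $X=\hat X$ for every circle action on $X$. Proposition~\ref{two} and Theorem~\ref{neg} therefore give (a)$\Leftrightarrow$(d)$\Rightarrow$(b) in Theorem~\ref{explicit}.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that the action is effective. We have just seen that (i) implies $X\notin\Se$, and for (ii) this follows from Theorem~\ref{known}(d). Conversely, let $X\notin\Se$. If $X=\hat X$, then Proposition~\ref{one} gives (i). Otherwise $G$ contains a two-dimensional torus by Theorems~\ref{nonflat} and~\ref{flat}. By Theorem~\ref{known}(d), either (ii) holds, or $X$ is one of $\C^2$, $\C\times\C_*$, $\C_*^2$ and (i) holds.
\end{proof}

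\begin{proof}[Proof of Theorem~\ref{explicit}]
Since (b)$\Rightarrow$(c) is trivial, only (c)$\Rightarrow$(a) remains. Suppose that (c) holds and (a) fails. By Theorem~\ref{main}, $X$ is a proper subdomain of $\C_*^2$ as in (ii). A line in its logarithmic image must be parallel to an eigenvector of $A$, so Theorem~\ref{known}(e) applies. The exponent matrices of the transition maps form a locally constant cocycle, which is trivial over a simply connected base. Thus the structure group reduces to a group of translations of $\C_*^2$. Principal $\C_*^2$-bundles over Stein manifolds are Stein, so (B) contradicts (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dom}]
The action $(\lambda^mz,\lambda^{-1}w)$ on $\Omega_m$ has $Y=\C\setminus\{1\}$ and $m_-\equiv1$. So none of the listed domains belongs to $\Se$.

Conversely, we may assume that $k,l$ are coprime, that $D$ is $\C_*$-invariant of type III with $Y\simeq\C$ or $\C_*$, and that \eqref{num} holds. Note that $\C_*^2$ is covered by (ii). If $kl=0$, then $D\simeq\C_*\times Y$. If $kl>0$, then $0\notin D$ and $m_+=m_-$, and Remark~\ref{axes} gives $D\simeq\C\times\C_*$ or $D\simeq\C_*^2$.

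Finally let the weights be $(q,-p)$ with $p,q\ge1$. Then $Y$ is the image of $D$ under $z^pw^q$. If $Y\supset\C_*$, then $D$ is a Reinhardt domain containing $\C_*^2$. Otherwise we may take $Y=\C\setminus\{1\}$. Then \eqref{num} says that $D$ contains a punctured coordinate line with trivial isotropy. By symmetry let it be $\{0\}\times\C_*$, so that $p=1$. By pseudoconvexity $D$ is $\Omega_q$ or $\Omega_q\setminus\{w=0\}$. The latter is mapped biholomorphically onto $\C_*^2$ by $(zw^q-1,w)$.
\end{proof}

\end{document}
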